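\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ZLP}{Z_{\mathrm{LP}}}
\newcommand{\ZH}{Z_{\mathrm{LP}}^{\mathrm H}}
\newcommand{\ind}{\mathbb I}
\newcommand{\bL}{\mathbf L}
\newcommand{\bs}{\mathbf s}
\newcommand{\bx}{\mathbf x}
\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\idea}{\noindent\emph{Proof idea.} }

\title{Tight Guarantees for Multidimensional Online Generalized Assignment under Nonstationary Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
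\noindent Requests drawn independently from known, time-varying distributions must be assigned online to servers that each hold $D$ resource budgets.
The best known competitive ratio for this problem, due to Wang, Li, and Yan, is asymptotically $4/(7D)$, and the same authors show that no policy exceeds $1/(D+1)$.
We prove that the ratio $1/(D+2+e^{-2})$ is attainable, in particular by their algorithm with a larger acceptance target.
This improves the guarantee for every $D\ge2$, and for every $D$ it is exactly optimal relative to the standard linear programming relaxation.
Up to a factor $1-\varepsilon$, it is attainable in time polynomial in the input size, including $D$.
Relative to the expected offline optimum, a second policy achieves $1/(D+1+O(D^{-1/2}))$.
The reciprocal of the optimal competitive ratio is therefore $D+1+o(1)$, and we show that the $o(1)$ term is positive in every dimension.
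\end{abstract}

\section{Introduction}

A provider that admits a task often commits several resources at once.
An agent session on a large language model service, for example, reserves input tokens, output tokens, and tool calls from one service pool.
\citet{wly} (WLY) model such decisions as a multidimensional online generalized assignment problem (MOGAP).
Requests are drawn independently from known distributions that change over time.
Each is either rejected or placed permanently on one server, where it earns a reward and uses part of each of $D$ budgets.
A single request may use an entire budget.

For $D=1$, \citet{jmz} (JMZ) obtain the competitive ratio $1/(3+e^{-2})$ and prove it optimal relative to the standard linear programming (LP) relaxation.
WLY extend that policy to vectors.
Their Vector-Aware Best-Fit (VABF) algorithm has ratio
\[
 R(D)=\max\left\{\frac1{2D+1+e^{-2D}},\ \frac4{7D+8.056}\right\},
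\]
which to our knowledge is the best guarantee available for $D\ge2$.
They also prove the upper bound $1/(D+1)$.
The two bounds differ by a factor that tends to $7/4$.

Two obstacles stand in the way of closing this gap.
The first is that a scalar summary of a server's load hides which requests still fit.
Two requests that each take slightly more than half of one budget conflict if the budget is the same, and fit together otherwise.
An analysis that sees only their largest coordinates must allow for wasted capacity in all $D$ coordinates at once.
The second obstacle is the benchmark.
WLY show that no policy can guarantee more than $1/(D+2)$ of their LP value, so a ratio of $1/(D+1+o(1))$ requires a finer comparison with the offline optimum.
This paper overcomes both obstacles.

\subsection{Our Contributions}

\paragraph{The exact ratio relative to the standard LP.}
Let
\[
 \gamma_D=\frac1{D+2+e^{-2}}.
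\]
We show that every LP-routed request can be accepted with probability $\gamma_D$ by any rule that gives nonempty states priority over the empty state (Theorem~\ref{thm:main}).
VABF is such a rule.
The guarantee rises from $0.199$ to $0.242$ for $D=2$, from $0.111$ to $0.163$ for $D=4$, and by a factor tending to $7/4$ as $D$ grows.
For $D=1$ it coincides with that of JMZ.
No policy does better relative to the standard LP, in any dimension (Theorem~\ref{thm:lp-limit}).
A sampled version loses a factor $1-\varepsilon$ and runs in polynomial time (Corollary~\ref{cor:poly}), whereas the running-time bound of WLY is exponential in $D$.

\paragraph{Asymptotic optimality relative to the offline optimum.}
A second policy has ratio $1/(D+1+C/\sqrt D)$ for an absolute constant $C$ (Theorem~\ref{thm:asymptotic}).
As $D\to\infty$, this matches the upper bound of WLY in both the leading coefficient and the additive constant.
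The constant $C$ is large, and we claim no running-time bound for this policy.
The error term cannot be removed altogether, because the optimal ratio is strictly below $1/(D+1)$ for every $D$ (Theorem~\ref{thm:strict}).

Table~\ref{tab:results} collects the bounds.

\begin{table}[ht]
\centering\small
\caption{Guarantees and upper bounds for general instances.}
\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
Benchmark & Guarantee of WLY & New guarantee & Upper bound\\
\midrule
Standard LP & $1/(2D+1+e^{-2D})$ (implicit) & $\gamma_D$ (Thm.~\ref{thm:main}) & $\gamma_D$ (Thm.~\ref{thm:lp-limit})\\
LP of WLY & $R(D)$ & $\gamma_D$ (Thm.~\ref{thm:main}) & $1/(D+2)$ (WLY)\\
Offline optimum & $R(D)$ & $\gamma_D$ (Thm.~\ref{thm:main}) & $<1/(D+1)$ (Thm.~\ref{thm:strict})\\
 & & $1/(D+1+C/\sqrt D)$ (Thm.~\ref{thm:asymptotic}) & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

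\paragraph{Single-dimensional assignment and knapsack.}
\citet{alaei} reduce online stochastic assignment to single-server problems by routing requests according to an LP solution.
JMZ use this reduction for arbitrary sizes.
Their analysis rests on an invariant that compares the probabilities of loads below $y$ and below $1-y$.
Our Lemma~\ref{lem:boxes} generalizes that invariant, and Lemma~\ref{lem:one} reuses their integration argument.

\paragraph{Multidimensional assignment and packing.}
WLY is the closest work, and we adopt its model.
\citet{naori} treat the same constraints in the random-order model.
Their family of hard vectors underlies the upper bound of WLY and our Theorem~\ref{thm:strict}.
\citet{dutting} give a prophet inequality with ratio about $1/(8d)$ for $d$-sparse packing programs in which no request uses more than half of a budget.
Offline, randomized rounding with alteration gives much better ratios when sizes are bounded away from the capacities \citep{bansal,chekuri}.
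Lemma~\ref{lem:prices} uses this effect online.

\paragraph{Online contention resolution schemes.}
In the language of \citet{feldman}, Theorem~\ref{thm:main} gives an optimal online contention resolution scheme, for a fixed arrival order, for the polytope of $D$ knapsack constraints.
\citet{macrury} recently obtained $1/(k+1)$ for $k$-matchoids, a class that does not contain knapsack constraints.
Our second policy uses the duality between prophet inequalities and contention resolution found by \citet{lee}.
Estimating acceptance probabilities by simulation, as in Corollary~\ref{cor:poly}, is a standard device; see, for example, \citet{mmz}.

\medskip
Section~\ref{sec:model} states the model.
Sections~\ref{sec:anyfit} and~\ref{sec:asymptotic} develop the two guarantees, and Section~\ref{sec:hardness} gives the upper bounds.
Proofs omitted from these sections are in Appendices~\ref{app:anyfit}--\ref{app:hardness}.

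\subsection{Notations}
We write $[D]=\{1,\ldots,D\}$ and $x^+=\max\{x,0\}$, and $\ind\{\cdot\}$ is an indicator.
The coordinates of a vector $\bx$ are $x^d$, and vectors are compared coordinate by coordinate.
For numbers $w_i$ and a set $S$ of indices, $w(S)=\sum_{i\in S}w_i$.
Constants hidden in $O(\cdot)$ are absolute.

\section{Model}
\label{sec:model}
An instance consists of finite sets $U$ of servers and $V$ of request types, compatible pairs $E\subseteq U\times V$, and $T$ epochs.
The type $V_t$ arriving at epoch $t$ equals $v$ with probability $p_{vt}$, independently across epochs.
A type with no compatible server represents the absence of a request.
We put $\mu_v=\sum_tp_{vt}$ and assume $\mu_v>0$.

Each pair $(u,v)\in E$ has a reward $w_{uv}\ge0$ and a consumption vector $\bs_{uv}\in[0,1]^D\setminus\{\mathbf0\}$.
A server with fewer than $D$ resources is padded with zero coordinates.
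Redundant coordinates may be deleted beforehand, as WLY do.
An online policy knows all these data.
After seeing $V_t$, it irrevocably assigns the request to a compatible server or rejects it.
On every sample path, the vectors assigned to each server must sum to at most $\mathbf1$.

Let $\ALG$ be the policy's total reward, and let $\OPT$ be the expected reward of the best feasible assignment chosen with knowledge of $V_1,\ldots,V_T$.
A policy has competitive ratio $r$ if $\E[\ALG]\ge r\,\OPT$ on all instances of dimension $D$.

\section{LP Relaxation and Any-Fit Algorithms}
\label{sec:anyfit}
This section proves the guarantee $\gamma_D$.
The relaxation and the routing step are those of the earlier work.
The new part is the analysis of the load distribution at one server.

\subsection{LP Relaxation}
The standard relaxation is
\begin{equation}
\label{eq:lp}
\begin{aligned}
 \ZLP=\max_{\mathbf z\ge\mathbf0}\quad&\sum_{(u,v)\in E}w_{uv}z_{uv}\\
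 \text{subject to}\quad&\sum_{u:(u,v)\in E}z_{uv}\le\mu_v&&(v\in V),\\
 &\sum_{v:(u,v)\in E}z_{uv}\bs_{uv}\le\mathbf1&&(u\in U).
\end{aligned}
\end{equation}
WLY add the constraints $\sum_{v:s_{uv}^d>1/2}z_{uv}\le1$ for all $u$ and $d$.
Call the resulting value $\ZH$.
The expected assignment counts of the offline optimum satisfy all these constraints, so $\OPT\le\ZH\le\ZLP$.
Our analysis does not need the additional constraints.

\subsection{Any-Fit Algorithms}
Fix a feasible solution $\mathbf z$ of \eqref{eq:lp}.
A request of type $v$ is \emph{proposed} to at most one server, with server $u$ chosen with probability $z_{uv}/\mu_v$.
The proposals that a server receives are then independent across epochs, and the expected number of type $v$ is $z_{uv}$.

Fix a server and drop the index $u$.
Its \emph{state} $\bL_t$ is the sum of the vectors accepted up to epoch $t$, with $\bL_0=\mathbf0$.
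An acceptance rule specifies the probability $a_t(\bl,v)$ of accepting a proposal of type $v$ at epoch $t$ in state $\bl$.
This probability must be zero unless the proposal \emph{fits}, that is, unless $\bl+\bs_v\le\mathbf1$.
For a target $\gamma>0$, we call the rule \emph{$\gamma$-any-fit} at epoch $t$ if, for each type $v$ that can be proposed at that epoch,
\begin{itemize}
\item[(A1)] $\E[a_t(\bL_{t-1},v)]\le\gamma$, and
\item[(A2)] if $a_t(\mathbf0,v)>0$, then $a_t(\bl,v)=1$ in every nonempty state $\bl$ in which $v$ fits.
\end{itemize}
Since the proposal is independent of $\bL_{t-1}$, the expectation in (A1) is the probability that it is accepted.

A simple example, which we call Vector Any-Fit (VAF), uses only the numbers
\[
 \phi=\Prob(\mathbf0\ne\bL_{t-1}\le\mathbf1-\bs_v),\qquad \pi=\Prob(\bL_{t-1}=\mathbf0).
\]
With the convention $\gamma/0=\infty$, it sets
\begin{equation}
\label{eq:vaf}
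 a_t(\bl,v)=\min\{1,\gamma/\phi\}\quad\text{for }\mathbf0\ne\bl\le\mathbf1-\bs_v,
 \qquad a_t(\mathbf0,v)=(\gamma-\phi)^+/\pi.
\end{equation}
VABF is another example.
It accepts on fitting states of total probability $\gamma$, taken in decreasing order of $\|\bl\|_\infty$, so the empty state comes last.
Every proposal fits in the empty state.
Hence, if $\pi\ge\gamma$, both rules are well defined at epoch $t$ and satisfy (A1) with equality.

\subsection{Competitive Ratio and Analysis}

\begin{theorem}[Any-fit guarantee]
\label{thm:main}
Let $D\ge1$, and let $\mathbf z$ be feasible for \eqref{eq:lp}.
With target $\gamma_D=1/(D+2+e^{-2})$, both VAF and VABF are well defined at all epochs and accept each proposal with probability exactly $\gamma_D$.
If $\mathbf z$ is optimal, then
\[
 \E[\ALG]=\frac{\ZLP}{D+2+e^{-2}}\ge\frac{\OPT}{D+2+e^{-2}}.
\]
\end{theorem}

\paragraph{Analysis plan.}
It suffices to keep the server empty with probability at least $\gamma_D$.
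We compare the probability of being nonempty with the expected total load $\E\|\bL_t\|_1$, which is at most $\gamma D$.
The difference is at most $\gamma(1+e^{-2})$, whatever the dimension.
Lemma~\ref{lem:boxes} gives the invariant behind this bound, Lemmas~\ref{lem:one} and~\ref{lem:levels} draw two consequences from it, and Lemma~\ref{lem:empty} combines them.

Throughout these four lemmas, the rule is $\gamma$-any-fit at epochs $1,\ldots,t$.
Condition (A1) and the capacity constraints in \eqref{eq:lp} give
\begin{equation}
\label{eq:load}
 \E L_t^d\le\gamma\qquad(d\in[D]).
\end{equation}

\paragraph{An invariant for complementary boxes.}
For $\bx\in[0,1]^D$, define
\[
 F_t(\bx)=\gamma^{-1}\,\Prob(\mathbf0\ne\bL_t\le\bx).
\]
Let $g(\beta)=\beta-\ln\beta$, with $g(0)=\infty$, and let
\[
 K=\bigl\{(\alpha,\beta)\in\mathbb R_{\ge0}^2:\ \min\{\alpha,\beta\}\le1,\ \ \max\{\alpha,\beta\}\le g(\min\{\alpha,\beta\})\bigr\}.
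\]
On $[0,1]$ the function $g$ decreases to $g(1)=1$.
Thus $K$ is downward closed.
The convex function $\beta+g(\beta)$ equals $2+2e^{-2}$ at $\beta=e^{-2}$ and equals $2$ at $\beta=1$.
Therefore
\begin{equation}
\label{eq:gap}
 (\alpha,\beta)\in K\ \text{ and }\ \alpha+\beta>2+2e^{-2}
 \quad\Longrightarrow\quad\min\{\alpha,\beta\}<e^{-2}.
\end{equation}

\begin{lemma}[Complementary boxes]
\label{lem:boxes}
For every $\bx\in[0,1]^D$, we have $(F_t(\bx),F_t(\mathbf1-\bx))\in K$.
\end{lemma}
\idea
The box below $\bx$ gains mass only when the empty state accepts a vector that is at most $\bx$.
That vector fits in every state of the box below $\mathbf1-\bx$, so by (A2) all those states accept it too.
This limits the gain of the first box.
Unless the vector lies in both boxes, it also empties the second box.
See Appendix~\ref{app:boxes}.

\begin{lemma}[One large coordinate]
\label{lem:one}
For every $d\in[D]$,
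\[
 \Prob\bigl(\bL_t\ne\mathbf0,\ L_t^{d'}\le\tfrac12\text{ for all }d'\ne d\bigr)\le\gamma(2+e^{-2}).
\]
\end{lemma}
\idea
Two such states can conflict only in coordinate $d$, so the one-dimensional argument of JMZ applies to them.
See Appendix~\ref{app:one}.

\paragraph{Empty-state bound.}
For a level $y\in(0,1/2)$, put
\[
 A(y)=F_t(y\mathbf1),\qquad
 G_d(y)=\gamma^{-1}\,\Prob\bigl(y<L_t^d\le1-y,\ L_t^{d'}\le y\text{ for all }d'\ne d\bigr).
\]
The next lemma bounds a sum of $D+1$ terms by a constant.

\begin{lemma}[Partly used states]
\label{lem:levels}
For every $y\in(0,1/2)$, we have $2A(y)+\sum_dG_d(y)\le2+2e^{-2}$.
\end{lemma}
\idea
Each split of the coordinates into two sets gives a pair of complementary boxes.
If the sum were larger, \eqref{eq:gap} would force every split to be very unbalanced.
One coordinate would then carry more mass than Lemma~\ref{lem:one} permits.
See Appendix~\ref{app:levels}.

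\begin{lemma}[Empty-state bound]
\label{lem:empty}
We have $\Prob(\bL_t\ne\mathbf0)\le\E\|\bL_t\|_1+\gamma(1+e^{-2})\le\gamma(D+1+e^{-2})$.
\end{lemma}
\begin{proof}
For $\bl\in[0,1]^D$,
\[
 1-\|\bl\|_1=\int_0^{1/2}\Bigl(2-\sum_d\bigl(\ind\{\ell^d>y\}+\ind\{\ell^d>1-y\}\bigr)\Bigr)\,dy.
\]
The integrand is $2$ if no coordinate exceeds $y$.
It is $1$ if exactly one coordinate exceeds $y$ and that coordinate is at most $1-y$.
Otherwise it is at most zero.
Taking expectations on the event $\bL_t\ne\mathbf0$ and applying Lemma~\ref{lem:levels} gives
\[
 \Prob(\bL_t\ne\mathbf0)-\E\|\bL_t\|_1
 \le\gamma\int_0^{1/2}\Bigl(2A(y)+\sum_dG_d(y)\Bigr)dy\le\gamma(1+e^{-2}).
\]
The second inequality of the lemma follows from \eqref{eq:load}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each server starts empty.
If its rule is well defined through epoch $t-1$, then Lemma~\ref{lem:empty} gives
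\[
 \Prob(\bL_{t-1}=\mathbf0)\ge1-\gamma_D(D+1+e^{-2})=\gamma_D.
\]
The rule is therefore well defined at epoch $t$ and accepts each proposal with probability $\gamma_D$.
By induction, the expected number of type-$v$ requests assigned to $u$ is $\gamma_Dz_{uv}$.
Each request is proposed to at most one server, so the assignment is feasible.
Summing rewards completes the proof.
\end{proof}

Condition (A1) is an inequality, so the analysis tolerates overestimates of $\phi$ and $\pi$ in \eqref{eq:vaf}.
Sampling can therefore replace the enumeration of states (Appendix~\ref{app:poly}).

\begin{corollary}[Polynomial time]
\label{cor:poly}
For $\varepsilon\in(0,1)$, some online policy earns at least $(1-\varepsilon)\gamma_D\ZLP$ in expectation and runs in time polynomial in $1/\varepsilon$ and the input size, with $D$ part of the input.
\end{corollary}

\paragraph{Analytical distinctions from JMZ and WLY.}
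For $D=1$, Lemma~\ref{lem:boxes} is the invariant of JMZ.
WLY prove the case $\bx=y\mathbf1$, in which one box contains the other.
We need pairs in which neither box contains the other, because they record that states loaded in different coordinates are compatible.
With these pairs, the loss of $1+e^{-2}$ found by JMZ is incurred once per server, however many coordinates there are.

\section{Asymptotic Optimality Relative to the Offline Optimum}
\label{sec:asymptotic}
Theorem~\ref{thm:main} and the upper bound of WLY place the reciprocal of the optimal ratio between $D+1$ and $D+2+e^{-2}$.
For large $D$, the lower end is correct.

\begin{theorem}[Asymptotic optimality]
\label{thm:asymptotic}
There is an absolute constant $C$ such that every instance of dimension $D$ has an online policy with
\[
 \E[\ALG]\ge\frac{\OPT}{D+1+C/\sqrt D}.
\]
\end{theorem}

\paragraph{Analysis plan.}
Independent routing discards arrivals that a server may need, so we let some servers observe the whole arrival stream.
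Lemma~\ref{lem:prices} and Proposition~\ref{prop:stability} analyze one such server.
Lemma~\ref{lem:mixture} turns the result into a random choice between observing routed requests and observing all requests.
Lemma~\ref{lem:merge} resolves the resulting conflicts between servers.

\paragraph{A single server.}
An \emph{item} is a pair $i=(t,v)$ with $p_i:=p_{vt}>0$, and it \emph{arrives} if $V_t=v$.
At a fixed server we consider only compatible items and write $\bs_i$ for their vectors.
In the next two statements the rewards $w_i\ge0$ are arbitrary and may depend on the epoch.

\begin{lemma}[Prices for moderate items]
\label{lem:prices}
Let $I$ be a set of items with rewards $w_i$ and vectors $\tilde\bs_i\in[0,1]^D$, where $\tilde s_i^d\le3/4$ for all $d$ other than one fixed coordinate $d_0$.
Suppose that every online policy accepting items of $I$ subject to $\sum\tilde\bs_i\le\mathbf1$ earns at most $\sigma$ in expectation.
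Then there are $r_i\in[0,w_i]$ with $\sum_{i\in I}p_ir_i\le4\sigma$ such that
\[
 w(S)\le400\sqrt D\,\sigma\,\Bigl\|\sum_{i\in S}\tilde\bs_i\Bigr\|_\infty+r(S)\qquad\text{for all }S\subseteq I.
\]
\end{lemma}
\idea
An online policy can earn a quarter of the LP value for capacities $1/(100\sqrt D)$.
The dual of that LP supplies the inequality.
See Appendix~\ref{app:prices}.

\begin{proposition}[Bounded rewards]
\label{prop:stability}
There are absolute constants $C_0$ and $D_0\ge8$ with the following property.
Consider one server with $D\ge D_0$ and rewards $w_i\in[0,1]$, and suppose that no online policy earns more than $1+8/D$ in expectation.
Then every feasible set $S$ of arrived items, chosen in hindsight, satisfies $\E[w(S)]\le D+C_0/\sqrt D$.
\end{proposition}
\idea
If $w(S)>D$, then by Lemma~\ref{lem:prices} the set $S$ typically contains almost $D$ items that each nearly fill one coordinate and have reward close to one.
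An online policy cannot often collect two of them.
So $S$ can contain this many only if, in most coordinates, similar items are plentiful.
An online policy can then count on getting one of them and use the remaining capacity for small items.
This leaves the small items almost no value.
See Appendix~\ref{app:stability}.

\paragraph{From a single server to the network.}
Fix an optimal offline assignment for each arrival sequence.
Let $x_{ui}$ be the probability that item $i$ arrives and is assigned to $u$.
Then
\begin{equation}
\label{eq:marginals}
 \sum_ux_{ui}\le p_i,\qquad\sum_u\sum_{i=(t,v)}w_{uv}x_{ui}=\OPT.
\end{equation}
Propose an arriving item $i$ to at most one server, choosing $u$ with probability $x_{ui}/p_i$.
A \emph{routed policy} for $u$ observes, and may accept, only the proposals to $u$.
A \emph{free policy} for $u$ observes, and may accept, all compatible arrivals, as if there were no other servers.
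The \emph{acceptance vector} of a policy lists, for each item, the probability that it arrives and is accepted.

\begin{lemma}[Two modes]
\label{lem:mixture}
Let $D\ge D_0$ and $\gamma=1/(D+1+C_0/\sqrt D)$.
For every server $u$ there are $\theta_u\in[0,1]$, a routed policy with acceptance vector $\mathbf a_u$, and a free policy with acceptance vector $\mathbf b_u$ such that
\[
 \gamma\,\bx_u=(1-\theta_u)\,\mathbf a_u+\theta_u(1-4/D)\,\mathbf b_u.
\]
\end{lemma}
\idea
Otherwise a separating hyperplane gives rewards for which both kinds of policy do poorly.
A threshold rule bounds the part of these rewards above one, and Proposition~\ref{prop:stability} bounds the rest.
See Appendix~\ref{app:mixture}.

\medskip
The factor $1-4/D$ pays for conflicts.
Policies that watch the same arrivals may want the same item in a correlated way.
The next lemma removes this correlation.

\begin{lemma}[Merging policies]
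\label{lem:merge}
Let $\Pi$ be an online policy that does not use server $u$, and let $\Pi'$ be one that uses only $u$.
Let their acceptance vectors be $\mathbf a$ and $\mathbf b$.
There is an online policy whose assignments to servers other than $u$ have the same joint distribution as under $\Pi$, and which assigns each item $i=(t,v)$ to $u$ with probability at most $b_i$ and at least
\[
 b_i\Bigl(1-\frac{a_i}{p_i}-\sum_{v'}a_{(t,v')}\Bigr).
\]
\end{lemma}
\idea
Generate the two decision sequences independently, and couple them with the real arrivals one epoch at a time.
See Appendix~\ref{app:merge}.

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
Take $C=\max\{C_0,2\sqrt{D_0}\}$.
Theorem~\ref{thm:main} covers $D<D_0$, so assume $D\ge D_0$ and use the notation of Lemma~\ref{lem:mixture}.
Before any arrival, each server $u$ independently chooses its free policy with probability $\theta_u$, and its routed policy otherwise.
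Let $\mathbf y_u\in\{\mathbf a_u,\mathbf b_u\}$ be the acceptance vector of its choice.
Then
\begin{equation}
\label{eq:demand}
 \E y_{ui}\le\frac{\gamma x_{ui}}{1-4/D}\le\frac{2x_{ui}}D.
\end{equation}

Given the choices, the routed policies never compete for a request, so together they form one online policy.
Add the free servers to it one at a time by Lemma~\ref{lem:merge}.
When $u$ is added, the policy built so far has acceptance vector at most $\sum_{u'\ne u}\mathbf y_{u'}$.
By \eqref{eq:marginals} and \eqref{eq:demand}, entry $i$ of this sum has mean at most $2p_i/D$, and the sum is independent of the choice of $u$.
Also $\sum_{v'}p_{v't}=1$.
Averaging over the choices of the other servers, a free server $u$ thus receives $i$ with probability at least $(1-4/D)b_{ui}$.
Overall, $u$ receives $i$ with probability at least $\gamma x_{ui}$, and \eqref{eq:marginals} gives $\E[\ALG]\ge\gamma\,\OPT$.
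\end{proof}

\section{Dimensional Hardness}
\label{sec:hardness}

\subsection{Upper Bound Relative to the Standard LP}

\begin{theorem}[Optimality of $\gamma_D$]
\label{thm:lp-limit}
For all $D\ge1$ and $\zeta>0$, there is a single-server instance on which every online policy has $\E[\ALG]\le(\gamma_D+\zeta)\ZLP$.
\end{theorem}
\idea
The case $D=1$ is due to JMZ.
We place a hard one-dimensional instance in the first coordinate.
As in the LP bound of WLY, we then add one request that fills each further coordinate and conflicts with everything else.
Each added request raises the LP value by almost one and leaves the online value at one.
See Appendix~\ref{app:lp-limit}.

\subsection{Upper Bound Relative to the Offline Optimum}
WLY show that $1/(D+1)$ is the optimal ratio when every assignment uses more than half of some budget.
General instances are strictly harder, so Theorem~\ref{thm:asymptotic} needs some error term.

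\begin{theorem}[Strict upper bound]
\label{thm:strict}
Let $D\ge1$ and $\varepsilon_D=\frac12[2D(D+1)]^{-(D+1)}$.
No online policy has competitive ratio greater than $1/(D+1+\varepsilon_D)$.
\end{theorem}
\idea
Add $D+1$ rare, mutually compatible requests to the hard instance of WLY.
Their rewards are too low to help an online policy, but together they are worth more than $D$.
See Appendix~\ref{app:strict}.

\section{Conclusion}
Relative to the standard LP, the optimal ratio for MOGAP is exactly $1/(D+2+e^{-2})$.
Each additional resource adds one to its reciprocal.
Relative to the offline optimum, the optimal ratio $\rho(D)$ satisfies
\[
 D+1<\frac1{\rho(D)}\le D+1+\min\Bigl\{1+e^{-2},\ \frac C{\sqrt D}\Bigr\}.
\]
We have not determined $\rho(D)$ for any fixed $D$, and for $D=1$ we do not improve the guarantee of JMZ.
Relative to $\ZH$, a gap of $e^{-2}$ remains in the reciprocal.
It is also open whether the ratio of Theorem~\ref{thm:asymptotic} can be achieved in polynomial time.

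\begin{thebibliography}{99}

\bibitem[Alaei et~al.(2013)]{alaei}
S.~Alaei, M.~Hajiaghayi, and V.~Liaghat.
The online stochastic generalized assignment problem.
In \emph{APPROX/RANDOM}, LNCS 8096, 11--25, 2013.

\bibitem[Bansal et~al.(2012)]{bansal}
N.~Bansal, N.~Korula, V.~Nagarajan, and A.~Srinivasan.
Solving packing integer programs via randomized rounding with alterations.
\emph{Theory of Computing}, 8(24):533--565, 2012.

\bibitem[Chekuri et~al.(2020)]{chekuri}
C.~Chekuri, K.~Quanrud, and M.~R. Torres.
$\ell_1$-sparsity approximation bounds for packing integer programs.
\emph{Mathematical Programming}, 2020. doi:10.1007/s10107-020-01472-7.

\bibitem[D\"utting et~al.(2020)]{dutting}
P.~D\"utting, M.~Feldman, T.~Kesselheim, and B.~Lucier.
Prophet inequalities made easy: Stochastic optimization by pricing nonstochastic inputs.
\emph{SIAM Journal on Computing}, 49(3):540--582, 2020.

\bibitem[Feldman et~al.(2021)]{feldman}
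M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection problems.
\emph{SIAM Journal on Computing}, 50(2):255--300, 2021.

\bibitem[Jiang et~al.(2024)]{jmz}
J.~Jiang, W.~Ma, and J.~Zhang.
Tight guarantees for multiunit prophet inequalities and online stochastic knapsack.
\emph{Operations Research}, 73(3):1703--1721, published online 2024. arXiv:2107.02058.

\bibitem[Karmarkar and Karp(1982)]{kk}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing problem.
In \emph{FOCS}, 312--320, 1982.

\bibitem[Lee and Singla(2018)]{lee}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities.
In \emph{ESA}, 2018. arXiv:1806.09251.

\bibitem[Ma et~al.(2024)]{mmz}
W.~Ma, C.~MacRury, and J.~Zhang.
Online contention resolution schemes for network revenue management and combinatorial auctions.
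arXiv:2403.05378, 2024.

\bibitem[MacRury et~al.(2026)]{macrury}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids.
arXiv:2609.20939, 2026.

\bibitem[Naori and Raz(2019)]{naori}
D.~Naori and D.~Raz.
Online multidimensional packing problems in the random-order model.
In \emph{ISAAC}, LIPIcs 149, 10:1--10:15, 2019.

\bibitem[Rubinstein(2016)]{rubinstein}
A.~Rubinstein.
Beyond matroids: Secretary problem and prophet inequality with general constraints.
In \emph{STOC}, 324--332, 2016.

\bibitem[Samuel-Cahn(1984)]{samuel}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
\emph{Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem[Wang et~al.(2023)]{wly}
H.~Wang, Z.~Li, and Z.~Yan.
Multidimensional online resource allocation for large language model services under nonstationary demand.
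arXiv:2302.08234, first posted 2023; we refer to the version current in December 2026.

\end{thebibliography}

\appendix

\section{Proofs for Any-Fit Algorithms}
\label{app:anyfit}

\subsection{Proof of Lemma~\ref{lem:boxes}}
\label{app:boxes}
We use induction on $t$, starting from $(0,0)\in K$.
Put $\bx'=\mathbf1-\bx$, $\alpha=F_{t-1}(\bx)$, and $\beta=F_{t-1}(\bx')$.
Since $K$ is symmetric, we may assume $\alpha\ge\beta$.
Define
\[
 \bar\alpha=\alpha+(1-\alpha)^+,\qquad\bar\beta=\beta+(1-\alpha)^+.
\]
Then
\begin{equation}
\label{eq:bar}
 \bar\beta\le1\le\bar\alpha\le g(\bar\beta).
\end{equation}
For $\alpha\ge1$ this is the induction hypothesis.
For $\alpha<1$ it holds because $\bar\beta\le\bar\alpha=1$ and $g\ge1$.

Condition on the proposal at epoch $t$, which leaves the distribution of $\bL_{t-1}$ unchanged.
Let $(\alpha',\beta')$ be the conditional version of $(F_t(\bx),F_t(\bx'))$.
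If there is no proposal, then $(\alpha',\beta')=(\alpha,\beta)$.
For a proposal of type $v$, let $o=a_t(\mathbf0,v)\Prob(\bL_{t-1}=\mathbf0)/\gamma$.
Loads never decrease, so a box gains mass only from the empty state:
\[
 \alpha'\le\alpha+o\,\ind\{\bs_v\le\bx\},\qquad\beta'\le\beta+o\,\ind\{\bs_v\le\bx'\}.
\]
If $o>0$, then (A1) and (A2) give $o\le1-F_{t-1}(\mathbf1-\bs_v)$.
There are three cases.
\begin{enumerate}
\item Suppose that $o=0$, or that $\bs_v$ lies in neither box.
Then $(\alpha',\beta')\le(\alpha,\beta)\le(\bar\alpha,\bar\beta)$.
\item Suppose that $o>0$ and $\bs_v\le\bx'$.
Then $\bx\le\mathbf1-\bs_v$, so $o\le1-\alpha$.
Again $(\alpha',\beta')\le(\bar\alpha,\bar\beta)$.
\item Suppose that $o>0$, $\bs_v\le\bx$, and $\bs_v\not\le\bx'$.
Then $\bx'\le\mathbf1-\bs_v$, so $o\le1-\beta$ and $\alpha'\le\alpha+1-\beta=\bar\alpha+1-\bar\beta$.
By (A2), every nonempty state below $\bx'$ accepts the proposal.
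After any acceptance the load is at least $\bs_v$, so it is not below $\bx'$.
Hence $\beta'=0$.
\end{enumerate}
Let $q$ be the probability of a proposal in the third case.
Averaging gives
\[
 (F_t(\bx),F_t(\bx'))\le\bigl(\bar\alpha+q(1-\bar\beta),\ (1-q)\bar\beta\bigr).
\]
On the right, the first coordinate is at least one and the second is at most one.
If the second is zero, this point lies in $K$.
Otherwise it lies in $K$ because, by \eqref{eq:bar} and $-\ln(1-q)\ge q$,
\[
 g\bigl((1-q)\bar\beta\bigr)=g(\bar\beta)-q\bar\beta-\ln(1-q)\ge\bar\alpha+q(1-\bar\beta).
\]
Since $K$ is downward closed, the induction is complete.\qed

\subsection{Proof of Lemma~\ref{lem:one}}
\label{app:one}
For $y\in[0,1]$, let $Q(y)$ be the value of $F_t$ at the vector with $y$ in coordinate $d$ and $1/2$ elsewhere.
We must show that $n:=Q(1)$ is at most $2+e^{-2}$.
By \eqref{eq:load},
\begin{equation}
\label{eq:integral}
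 n-\int_0^1Q(y)\,dy=\gamma^{-1}\,\E\bigl[L_t^d\,\ind\{L_t^{d'}\le\tfrac12\text{ for all }d'\ne d\}\bigr]\le1.
\end{equation}
Suppose $n>2+e^{-2}$.
Lemma~\ref{lem:boxes} gives $(Q(y),Q(1-y))\in K$, and both entries are at most $n$.
By \eqref{eq:gap}, either their sum is at most $2+2e^{-2}$ or one of them is below $e^{-2}$.
In both cases $Q(y)+Q(1-y)\le n+e^{-2}$.
Integrating over $y\in[0,1/2]$ and using \eqref{eq:integral} gives $n\le1+(n+e^{-2})/2$.
Thus $n\le2+e^{-2}$, a contradiction.\qed

\subsection{Proof of Lemma~\ref{lem:levels}}
\label{app:levels}
Fix $y$, omit it from the notation, and put $W=2A+\sum_dG_d$.
For $J\subseteq[D]$, let $\bx_J$ have coordinates $1-y$ on $J$ and $y$ elsewhere, and let $m(J)=A+\sum_{d\in J}G_d$.
The events defining $A,G_1,\ldots,G_D$ are disjoint, so $m(J)\le F_t(\bx_J)$.
Moreover $\mathbf1-\bx_J=\bx_{J^c}$.
Lemma~\ref{lem:boxes} and downward closure give
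\[
 (m(J),m(J^c))\in K,\qquad\text{where } m(J)+m(J^c)=W.
\]
Suppose $W>2+2e^{-2}$.
By \eqref{eq:gap}, every $J$ satisfies
\begin{equation}
\label{eq:dichotomy}
 m(J)<e^{-2}\qquad\text{or}\qquad m(J)>2+e^{-2}.
\end{equation}
Since $y<1/2$, Lemma~\ref{lem:one} gives $m(\{d\})\le2+e^{-2}$.
Hence $m(\{d\})<e^{-2}$ for every $d$.
In particular, $m(\emptyset)<e^{-2}$ and $G_d<e^{-2}$.
If $m(J)<e^{-2}$, then $m(J\cup\{d\})<2e^{-2}$, and \eqref{eq:dichotomy} improves this to $m(J\cup\{d\})<e^{-2}$.
Adding coordinates one at a time gives $m([D])<e^{-2}$.
Then $W=m(\emptyset)+m([D])<2e^{-2}$, a contradiction.\qed

\subsection{Proof of Corollary~\ref{cor:poly}}
\label{app:poly}
Solve \eqref{eq:lp}, choose a rational $\gamma\in[(1-\varepsilon/3)\gamma_D,\gamma_D]$, and put $\eta=\varepsilon\gamma/6$.
We fix the acceptance rules before any arrival, one epoch at a time.
Given the rules for epochs $1,\ldots,t-1$, simulate those epochs $O(\eta^{-2}\log(2T|E|/\varepsilon))$ times with fresh randomness.
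For each server and compatible type, let $\hat\phi$ and $\hat\pi$ be the empirical frequencies of the events defining $\phi$ and $\pi$, each increased by $\eta/2$.
Use them in \eqref{eq:vaf}, truncating probabilities at one.
The policy is always feasible and runs in polynomial time.

By Hoeffding's inequality and a union bound, with probability at least $1-\varepsilon/3$ all estimates satisfy $\phi\le\hat\phi\le\phi+\eta$ and $\pi\le\hat\pi\le\pi+\eta$.
Fix such an outcome, and suppose that the rule is $\gamma$-any-fit before epoch $t$.
Lemma~\ref{lem:empty} gives $\pi\ge\gamma$, so no truncation occurs.
If $\hat\phi\ge\gamma$, the empty state rejects, and the acceptance probability is $\gamma\phi/\hat\phi\in[\gamma-\eta,\gamma]$.
If $\hat\phi<\gamma$, all nonempty fitting states accept, and the acceptance probability is $\phi+(\gamma-\hat\phi)\pi/\hat\pi\in[\gamma-2\eta,\gamma]$.
So the rule is $\gamma$-any-fit at epoch $t$ as well.
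By induction, every proposal is accepted with probability at least $(1-\varepsilon/3)\gamma$.
The overall expected reward is at least $(1-\varepsilon/3)^3\gamma_D\ZLP\ge(1-\varepsilon)\gamma_D\ZLP$.\qed

\section{Proofs for Asymptotic Optimality}
\label{app:asymptotic}
We use two consequences of independence across epochs.
First, the probability that no item of a set $I$ arrives is at most $e^{-p(I)}$.
Second, if $X$ is the sum of fixed numbers $r_i\in[0,1]$ over the arrived items, then $\E X^2\le\E X+(\E X)^2$.

\subsection{Proof of Lemma~\ref{lem:prices}}
\label{app:prices}
Put $\eta=1/(100\sqrt D)$, and let $\mathbf z$ attain
\[
 Z=\max\Bigl\{\sum_{i\in I}w_iz_i:\ 0\le z_i\le p_i,\ \sum_{i\in I}z_i\tilde\bs_i\le\eta\mathbf1\Bigr\}.
\]
Propose an arriving item $i$ with probability $z_i/p_i$.
Call $i$ \emph{wide} if $\|\tilde\bs_i\|_1>\sqrt D$ or $\tilde s_i^{d_0}>3/4$, and \emph{narrow} otherwise.

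The expected number of wide proposals is at most $\eta\sqrt D+4\eta/3<1/2$.
The policy that accepts only the first wide proposal therefore earns at least half of the contribution of wide items to $Z$.

Next consider the policy that accepts every narrow proposal that fits.
Fix a narrow item $i$ at epoch $t$.
For $\tau<t$, let $Y_\tau^d\in[0,3/4]$ be coordinate $d$ of the narrow proposal at epoch $\tau$, or zero if there is none.
Put $Y^d=\sum_{\tau<t}Y_\tau^d$, so $\E Y^d\le\eta$.
A proposal of $i$ is rejected only if $Y^d+\tilde s_i^d>1$ for some $d$.
At most $8\sqrt D$ coordinates have $\tilde s_i^d>1/8$.
In each of them this requires $Y^d>1/4$, which has probability at most $4\eta$.
In any other coordinate it requires $Y^d>7/8$, and then
\[
 \sum_{\tau\ne\tau'}Y_\tau^dY_{\tau'}^d\ge Y^d\bigl(Y^d-\tfrac34\bigr)>\tfrac1{10}.
\]
By independence the left side has mean at most $\eta^2$, so this event has probability at most $10\eta^2$.
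In total, the rejection probability is at most $32\sqrt D\,\eta+10D\eta^2<1/2$.
This policy earns at least half of the contribution of narrow items to $Z$.

Each policy earns at most $\sigma$, so $Z\le4\sigma$.
By LP duality there is $\boldsymbol\lambda\ge\mathbf0$ with
\[
 Z=\eta\|\boldsymbol\lambda\|_1+\sum_{i\in I}p_ir_i,\qquad r_i=(w_i-\boldsymbol\lambda\cdot\tilde\bs_i)^+.
\]
Hence $\sum_ip_ir_i\le4\sigma$ and $\|\boldsymbol\lambda\|_1\le400\sqrt D\,\sigma$.
Summing $w_i\le\boldsymbol\lambda\cdot\tilde\bs_i+r_i$ over $S$ proves the lemma.\qed

\subsection{Proof of Proposition~\ref{prop:stability}}
\label{app:stability}
Throughout, $D$ exceeds a sufficiently large absolute constant, and $k=801\sqrt D$.
Call an item \emph{light} if $\|\bs_i\|_\infty\le1/2$, \emph{heavy} otherwise, and \emph{giant} if $\|\bs_i\|_\infty>3/4$.
Call it a \emph{$d$-host} if $s_i^d>3/4$ and all its other coordinates are at most $1/4$.
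Let $S_L$ be the set of light items in $S$, and let $\Lambda=\sum_{i\in S\setminus S_L}(1-w_i)$.
A feasible set has at most $D$ heavy items, so
\begin{equation}
\label{eq:excess}
 w(S)-D\le w(S_L)-\Lambda.
\end{equation}
We show that $\E(w(S)-D)^+=O(D^{-1/2})$.

\medskip\noindent\emph{Step 1: a set worth more than $D$ has many hosts.}
Apply Lemma~\ref{lem:prices} to the items that are not giant, with $\tilde\bs_i=\bs_i$ and $\sigma=2$.
Let $X$ be the sum of the resulting $r_i$ over the arrived items.
Then $\E X\le8$ and $\E X^2\le72$.
The items of $S$ that are not giant have total reward at most $800\sqrt D+X$.
If $X>\sqrt D$, then \eqref{eq:excess} gives $w(S)-D\le801X\le801X^2/\sqrt D$.
This event therefore contributes $O(D^{-1/2})$.

It remains to treat the event $\mathcal E=\{X\le\sqrt D,\ w(S)>D\}$.
On $\mathcal E$, the items of $S$ that are not giant are worth at most $k$.
Thus $w(S)-D\le k$ and $\Lambda\le k$ by \eqref{eq:excess}, and $S$ has at least $D-k$ giants.
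For each giant in $S$, mark one coordinate in which it exceeds $3/4$.
The marked coordinates are distinct, so at most $k$ are unmarked.
A giant that is not a host exceeds $1/4$ in a second coordinate, which by feasibility is unmarked.
At most three items of $S$ exceed $1/4$ in any one coordinate.
Hence, on $\mathcal E$, the set $S$ contains a $d$-host for at least $D-4k$ coordinates $d$.

\medskip\noindent\emph{Step 2: light items are worth little next to a plentiful host.}
Let
\[
 \Delta=\{2^j/D:\ j=0,1,2,\ldots,\ 2^j\le16k\}.
\]
This set has $O(\ln D)$ elements.
Each is at most $1/10$, and their sum is $O(D^{-1/2})$.
For $\delta\in\Delta$ and $d\in[D]$, list all $d$-hosts of reward at least $1-\delta$, arrived or not, in nondecreasing order of $s_i^d$.
Let $P_{d\delta}$ be the shortest initial segment with $p(P_{d\delta})\ge\ln D$, or the whole list if there is no such segment.
In either case $p(P_{d\delta})\le1+\ln D$.
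(Setting aside one end of a list sorted by size is borrowed from grouping arguments for bin packing, as in \citealp{kk}.)

We claim that there are random variables $X_{d\delta}\ge0$ with $\E X_{d\delta}\le40\delta$ such that
\begin{equation}
\label{eq:light}
 w(S_L)\le6000\sqrt D\,\delta+X_{d\delta}
 \quad\text{whenever $S$ contains a listed $d$-host outside $P_{d\delta}$.}
\end{equation}
If $P_{d\delta}$ is the whole list, take $X_{d\delta}=0$.
Otherwise put $c=1-\max_{i\in P_{d\delta}}s_i^d$.
Consider any online policy that accepts light items within the budget $c$ in coordinate $d$ and $3/4$ in all other coordinates.
Alongside it we can accept the first arriving item of $P_{d\delta}$, which adds expected reward at least $(1-\delta)(1-1/D)$.
The policy for light items thus earns at most
\[
 1+8/D-(1-\delta)(1-1/D)\le\delta+9/D\le10\delta.
\]
Apply Lemma~\ref{lem:prices} with $\sigma=10\delta$ and $d_0=d$ to the light items with $s_i^d\le c$.
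Here $\tilde s_i^d=s_i^d/c$, read as zero if $c=0$, and $\tilde s_i^{d'}=\frac43s_i^{d'}\le\frac23$ for $d'\ne d$.
Let $X_{d\delta}$ be the sum of the resulting $r_i$ over the arrived items.
A listed host outside $P_{d\delta}$ uses at least $1-c$ in coordinate $d$.
If $S$ contains one, then $S_L$ uses at most $c$ there.
So the lemma applies to $S_L$, and $\|\sum_{i\in S_L}\tilde\bs_i\|_\infty\le4/3$.
This proves \eqref{eq:light}.

\medskip\noindent\emph{Step 3: few items of $S$ lie in the initial segments.}
This step is an elementary case of a phenomenon shown by \citet{rubinstein}: with equal rewards, a large offline advantage requires very many items.
Fix $\delta$ and put $P_\delta=\bigcup_dP_{d\delta}$, so $p(P_\delta)\le D(1+\ln D)$.
For $i\in P_\delta$, let $N(i)$ consist of the items $j\in P_\delta$ at later epochs with $\bs_i+\bs_j\le\mathbf1$.
Call $i$ \emph{extendable} if $p(N(i))\ge1$.

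The expected number of extendable arrivals is less than $2$.
Otherwise, accepting the first extendable arrival $i$ and then the first arrival in $N(i)$ would earn at least
\[
 0.9\,(1-e^{-2})(2-e^{-1})>1.2>1+8/D.
\]
By the second-moment bound, more than $D/8$ extendable items arrive with probability $O(D^{-2})$.

Now count the triples of arrived items that consist of a nonextendable $i\in P_\delta$ and two members of $N(i)$.
Their expected number is at most $p(P_\delta)/2$.
Any three nonextendable items of $S\cap P_\delta$ form such a triple, with the earliest as $i$.
By Markov's inequality, $S\cap P_\delta$ has more than $D/8$ nonextendable items with probability $O(D^{-2}\ln D)$.

Let $\mathcal B$ be the event that $|S\cap P_\delta|>D/4$ for some $\delta\in\Delta$.
Then $\Prob(\mathcal B)=O(D^{-2}\ln^2D)$.
The event $\mathcal E\cap\mathcal B$ contributes at most $k\,\Prob(\mathcal B)=O(D^{-1/2})$.

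\medskip\noindent\emph{Step 4: averaging over coordinates.}
On $\mathcal E\setminus\mathcal B$, let $\delta$ be the smallest element of $\Delta$ with $\delta\ge8\Lambda/D$.
It exists because $\Lambda\le k$, and it satisfies $\delta\le(1+16\Lambda)/D$.
At most $\Lambda/\delta\le D/8$ hosts in $S$ have reward below $1-\delta$, and at most $D/4$ lie in $P_\delta$.
By Step~1, the bound \eqref{eq:light} therefore holds for at least $D-4k-3D/8\ge D/2$ coordinates $d$.
Averaging it over these coordinates and using \eqref{eq:excess} gives
\[
 w(S)-D\le\frac{6000(1+16\Lambda)}{\sqrt D}-\Lambda+\frac2D\sum_{d\in[D]}X_{d\delta}
 \le\frac{6000}{\sqrt D}+\frac2D\sum_{\delta'\in\Delta}\sum_{d\in[D]}X_{d\delta'},
\]
provided $\sqrt D\ge96000$.
The right side is nonnegative and has mean at most $6000/\sqrt D+80\sum_{\delta'\in\Delta}\delta'=O(D^{-1/2})$.
Adding the contributions from Steps~1, 3, and~4 proves the proposition.\qed

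\subsection{Proof of Lemma~\ref{lem:mixture}}
\label{app:mixture}
Drop the index $u$.
Let $\mathcal R$ and $\mathcal F$ be the sets of acceptance vectors of routed and free policies.
There are finitely many deterministic policies of each kind, so both sets are polytopes.
Both are downward closed in the nonnegative orthant, since a policy can reject an item and continue as if it had accepted it.
Hence $\mathcal P=\operatorname{conv}(\mathcal R\cup(1-4/D)\mathcal F)$ is a downward-closed polytope.
It suffices to show $\gamma\bx\in\mathcal P$.

Suppose not.
Then some $\mathbf w$ satisfies $\max_{\mathbf a\in\mathcal P}\mathbf w\cdot\mathbf a<\gamma\,\mathbf w\cdot\bx$.
By downward closure, we may replace the negative entries of $\mathbf w$ by zero.
After scaling,
\begin{equation}
\label{eq:separation}
 \max_{\mathbf a\in\mathcal P}\mathbf w\cdot\mathbf a\le1<\gamma\,\mathbf w\cdot\bx.
\end{equation}
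With rewards $\mathbf w$, every free policy earns at most $1/(1-4/D)\le1+8/D$.
The same holds with the smaller rewards $\min\{w_i,1\}$.
Applying Proposition~\ref{prop:stability} to the set that the offline optimum assigns to this server gives
\[
 \sum_ix_i\min\{w_i,1\}\le D+C_0/\sqrt D.
\]

For the part of the rewards above one, we use the threshold argument of \citet{samuel}.
Consider the routed policy that accepts only the first proposal with $w_i>1$, and let $\pi$ be the probability that it accepts nothing.
Its expected reward is at most one by \eqref{eq:separation}, so $\pi>0$.
Each such proposal finds the server empty with probability at least $\pi$.
The expected reward is thus at least $1-\pi+\pi\sum_ix_i(w_i-1)^+$, which forces $\sum_ix_i(w_i-1)^+\le1$.
Adding the two bounds gives $\mathbf w\cdot\bx\le1/\gamma$, contradicting \eqref{eq:separation}.\qed

\subsection{Proof of Lemma~\ref{lem:merge}}
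\label{app:merge}
Let $O_t$ be the decision of $\Pi$ at epoch $t$: either the server--type pair it assigns, or $\bot$ if it assigns nothing.
Define $O_t'$ in the same way for $\Pi'$.
The merged policy generates independent copies of these two sequences as follows.

Suppose both have been generated through epoch $t-1$.
Consider the conditional law of $O_t$ under $\Pi$ given $O_1,\ldots,O_{t-1}$, and let $o_v$ be the probability it gives to assignments of type $v$.
Define $o_v'$ from $\Pi'$ and $O_1',\ldots,O_{t-1}'$ in the same way.
Under either policy, the current arrival is independent of earlier decisions.
Hence $o_v,o_v'\le p_{vt}$.

We define a joint law for a triple $(O_t,O_t',\hat V)$.
Draw $O_t$ and $O_t'$ independently from their conditional laws.
If $O_t$ has type $v$, set $\hat V=v$.
If $O_t=\bot$ and $O_t'$ has type $v$, set $\hat V=v$ with probability $1-o_v/p_{vt}$.
So far the value $v$ has received probability at most
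\[
 o_v+o_v'(1-o_v/p_{vt})\le p_{vt}.
\]
We can therefore define $\hat V$ on the remaining outcomes, with further randomization, so that $\Prob(\hat V=v)=p_{vt}$ for all $v$.

On seeing $V_t$, the merged policy samples $(O_t,O_t')$ from this law conditional on $\hat V=V_t$.
If $O_t\ne\bot$, it carries out $O_t$, whose type is $V_t$ by construction.
If $O_t=\bot$ and $O_t'$ has type $V_t$, it carries out $O_t'$.
Otherwise it rejects.
Both decisions are recorded in their sequences, whether or not they were carried out.

Given the past, $V_t$ has the same distribution as $\hat V$, so $(O_t,O_t',V_t)$ has the law just constructed.
By induction, the two sequences are independent and have their original distributions.
All decisions $O_t$ and a subset of the decisions $O_t'$ are carried out, so all capacities are respected.
Item $i=(t,v)$ is assigned to $u$ with probability at most $\E o_v'=b_i$ and at least
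\[
 \E\Bigl[o_v'\Bigl(1-\sum_{v'}o_{v'}\Bigr)\Bigl(1-\frac{o_v}{p_{vt}}\Bigr)\Bigr]
 \ge\E[o_v']\ \E\Bigl[1-\sum_{v'}o_{v'}-\frac{o_v}{p_{vt}}\Bigr].
\]
Since $\E o_{v'}=a_{(t,v')}$, this is the stated bound.\qed

\section{Proofs of the Upper Bounds}
\label{app:hardness}
Both instances have one server.
Each listed request has its own epoch, and nothing else arrives at that epoch.

\subsection{Proof of Theorem~\ref{thm:lp-limit}}
\label{app:lp-limit}
Let $n\ge3$, $0<\omega<1/4$, and $a=(1-2/n)^n$.
The requests arrive in the following order.
\begin{enumerate}
\item One certain request has vector $\omega\mathbf1$ and reward $a$.
\item Each of $n$ requests arrives with probability $2/n$ and has vector $(1/2+\omega,\omega,\ldots,\omega)$ and reward one.
\item For $d=2,\ldots,D$, one certain request of reward one uses $1$ in coordinate $d$ and $\omega$ elsewhere.
\item A final request arrives with probability $\omega$ and has vector $\mathbf1$ and reward $1/\omega$.
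\end{enumerate}
The only pairs that fit together consist of the first request and one request from the second block.
A policy that accepts the first request thus earns at most $a+(1-a)=1$ in expectation.
A policy that rejects it can accept at most one request.
It either takes a unit reward or waits for the final request, whose expected reward is one.
Hence $\E[\ALG]\le1$.

The total expected consumption of all requests is $1+(D+3)\omega$ in every coordinate, and their total expected reward is $D+2+a$.
Therefore
\[
 \ZLP\ge\frac{D+2+a}{1+(D+3)\omega}.
\]
The right side tends to $D+2+e^{-2}$ as $n\to\infty$ and $\omega\to0$.\qed

\subsection{Proof of Theorem~\ref{thm:strict}}
\label{app:strict}
Let $0<p<1$.
Choose $n$ with $(1-p^D)^n\le p$ and $\xi>0$ with $\xi nD^n<1/(D+1)$.
Put $h=1/[2D(D+1)]$.
The first and third blocks below form the instance of WLY, with the vectors of \citet{naori}.
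\begin{enumerate}
\item For each group $j\in\{1,\ldots,n\}$ and each $d\in[D]$, a request of reward one arrives with probability $p$.
It uses $1-\xi jD^j$ in coordinate $d$ and $\xi jD^{j-1}$ elsewhere.
\item Each of $D+1$ requests arrives with probability $h$ and has vector $\mathbf1/(D+1)$ and reward $1-Dh$.
\item A final request arrives with probability $p$ and has vector $\mathbf1$ and reward $1/p$.
\end{enumerate}
The $D$ requests of group $j$ fit together, since they use $1-\xi jD^{j-1}$ in every coordinate.
A request of a group $j'>j$ uses at least $\xi j'D^{j'-1}>\xi jD^j$ in every coordinate, so requests of different groups conflict.
The second block fits as a whole, and by the choice of $\xi$ each of its requests conflicts with each request of the first block.
The final request conflicts with all others.

Condition on a policy's history up to its first acceptance.
If that acceptance is in the first block, the expected total reward is at most $1+(D-1)p$.
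If it is in the second block, the expected total reward is at most $(1-Dh)(1+Dh)\le1$.
A policy that is still empty before the last epoch expects at most one.
Thus $\E[\ALG]\le1+(D-1)p$.

With probability at least $1-p$, some group arrives in full and is worth $D$.
With probability $h^{D+1}=2\varepsilon_D$, the second block arrives in full and is worth $(D+1)(1-Dh)=D+1/2$.
The best selection from the first two blocks is therefore worth at least $D(1-p)+\varepsilon_D$ in expectation.
Taking the final request whenever it arrives gives
\[
 \OPT\ge1+(1-p)\bigl[D(1-p)+\varepsilon_D\bigr].
\]
As $p\to0$, the resulting bound on $\E[\ALG]/\OPT$ tends to $1/(D+1+\varepsilon_D)$.\qed

\end{document}
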